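# Power-Law Anchoring for Last-Iterate Convergence in Games with Ordinal Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines, up to a $\sqrt{\ln\ln t}$ factor in the exponent, how fast deterministic uncoupled players can learn a Nash equilibrium of a smooth monotone game from ordinal feedback. Under such feedback, each player sees the direction of her own payoff gradient but never its length. We propose Directional Ascent with Power-Law Anchoring, whose gap function at every round $t$ is $\exp(-\Omega(\sqrt{\ln t}))$, regardless of the number of players and the dimension. The same dependence on $t$ holds with noisy directions and with one pairwise comparison per round. We then prove that no deterministic uncoupled algorithm has a dimension-free rate better than $\exp(-\mathcal O(\sqrt{\ln t\,\ln\ln t}))$. Ordinal information therefore suffices for learning in every smooth monotone game, but at a quasi-polynomial cost.

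## 1 Introduction

This paper concerns last-iterate convergence in monotone games, a class that contains concave-convex games, zero-sum polymatrix games, and Cournot competition. The goal is that the strategies actually played approach a Nash equilibrium while each player uses only her own feedback.

Much of the literature asks how weak that feedback can be. Exact gradients give the optimal rate $\mathcal O(1/t)$ (Cai & Zheng, 2023). For gradients with additive noise, Abe et al. (2025) obtained $\tilde{\mathcal O}(T^{-1/7})$ by perturbing payoffs toward a slowly moving anchor, and Kim & Alacaoglu (2026) reached $\mathcal O(t^{-1/4})$. Polynomial rates are also known when only payoffs are observed (Dong et al., 2024).

All of these models are *cardinal*: they report how much a player would gain. A Nash equilibrium, however, depends only on what the players prefer. In preference-based training, one of the motivations for last-iterate convergence, preferences may be all that is observed. Comparing nearby strategies reveals the direction of a player's gradient but not its length.

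Without the lengths, the usual analyses fail. Normalizing each player's gradient separately destroys monotonicity, and a perturbation cannot be added to a gradient of unknown length. Barakat (2026) proved last-iterate convergence from comparisons in ordinal potential games. To our knowledge, no such guarantee was known for general monotone games.

We make three contributions.

1. We propose *Directional Ascent with Power-Law Anchoring* (DAPA) and prove an $\exp(-\Omega(\sqrt{\ln t}))$ last-iterate rate in every smooth monotone game (Theorem 4.1). A player needs to know only her own strategy set.
2. We extend this rate to noisy directions and to pairwise comparisons (Theorem 4.3).
3. We prove a nearly matching lower bound for all deterministic uncoupled algorithms (Theorem 5.1). The algorithms may be nonlinear, have unlimited memory, and differ between players.

Consequently, the optimal dimension-free number of rounds for relative accuracy $\varepsilon$ lies between
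$$\exp\Big(\Omega\Big(\frac{\ln^2(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\Big)\Big)\quad\text{and}\quad\exp\big(\mathcal O(\ln^2(1/\varepsilon))\big).$$
In particular, ordinal feedback is superpolynomially weaker than gradient feedback, whether exact or noisy.

## 2 Preliminaries

**Monotone games.** Player $i\in[N]$ chooses $\pi_i$ from a compact convex set $\mathcal X_i\subset\mathbb R^{d_i}$ of diameter $D_i>0$. The product $\mathcal X=\prod_i\mathcal X_i$ has diameter $D=(\sum_iD_i^2)^{1/2}$. Her payoff $v_i$ is differentiable in $\pi_i$. We write $V_i=\nabla_{\pi_i}v_i$ and $V=(V_i)_{i\in[N]}$. The game is *smooth and monotone* if, for all $\pi,\pi'\in\mathcal X$,
$$\langle V(\pi)-V(\pi'),\pi-\pi'\rangle\le0,\qquad\|V(\pi)-V(\pi')\|\le L\|\pi-\pi'\|.$$
Let $\zeta$ be an upper bound on $\|V\|$ over $\mathcal X$. The natural scale of the game is $\Lambda:=D(\zeta+LD)$.

**Nash equilibrium and gap function.** We measure the error of a profile by
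$$\mathrm{GAP}(\pi):=\max_{x\in\mathcal X}\langle V(\pi),x-\pi\rangle.$$
This function vanishes exactly at Nash equilibria and bounds the sum of the players' gains from unilateral deviations. It is at most $\Lambda$ and is $(\zeta+LD)$-Lipschitz.

**Problem setting.** In round $t$, player $i$ plays $\pi_i^t$ and then observes a vector $u_i^t$. Under *exact ordinal feedback*,
$$u_i^t=V_i(\pi^t)/\|V_i(\pi^t)\|,$$
and $u_i^t$ is an arbitrary unit vector when $V_i(\pi^t)=0$. For $d_i=1$, this is the sign of her marginal payoff. *Noisy ordinal feedback* is defined in Section 4.2. A deterministic algorithm is *uncoupled* if $\pi_i^t$ is a function of $u_i^1,\dots,u_i^{t-1}$.

**Anchored learning algorithms.** Anchoring pulls the iterates toward a reference strategy. In Abe et al. (2025), the reference is a convex combination of a recent iterate and the initial one. Ours spreads its weight over the whole past. For $\beta\in(0,1)$, define $c_l(\beta)$ by
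$$(1-w)^\beta=1-\sum_{l\ge1}c_l(\beta)w^l.$$
These weights are positive, sum to one, and decay like $l^{-1-\beta}$.

## 3 Directional ascent with power-law anchoring

DAPA runs in phases $k=1,2,\dots$ with parameters
$$s_k=\tfrac2{k+1},\quad q_k=\lceil12\log_2(k+1)\rceil,\quad\beta_k=\tfrac1{8q_k},\quad\eta_k=2^{-q_k/2},\quad n_k=2^{16q_k^2}.$$

> **Algorithm 1: DAPA for player $i$.** Choose $\sigma_i^1\in\mathcal X_i$. For $k=1,2,\dots$:
>
> 1. Set $\mathcal Y_i=(1-s_k)\sigma_i^k+s_k\mathcal X_i$.
> 2. For $j=1,\dots,n_k$:
>    - Set $z_i^j=\sigma_i^k+\sum_{l=1}^{j-1}c_l(\beta_k)\,(x_i^{j-l}-\sigma_i^k)$.
>    - Play $z_i^j$ for $2^{q_k}$ rounds. Let $\bar u_i^j$ be the unit vector along the average feedback (any unit vector if the average is zero).
>    - Choose $x_i^j\in\arg\max\{\langle\bar u_i^j,x\rangle:x\in\mathcal Y_i,\ \|x-z_i^j\|\le\eta_kD_i\}$.
> 3. Set $\sigma_i^{k+1}=\frac1{n_k}\sum_jz_i^j$.

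Each $z_i^j$ is a convex combination of points of $\mathcal Y_i$, so all plays are feasible. The repetitions are needed only under noise. As $\beta\to1$, the inner loop becomes normalized gradient ascent. DAPA works near $\beta=0$, where the memory is very long.

## 4 Last-iterate convergence rates

### 4.1 Exact feedback setting

**Theorem 4.1.** *Suppose all players of a smooth monotone game run DAPA with exact ordinal feedback. Then, for every $t\ge1$,*
$$\mathrm{GAP}(\pi^t)\le14\,\Lambda\cdot2^{-\sqrt{\log_2t}/54}.$$

Summing over $t$ shows that every player's dynamic regret is $\mathcal O\big(\Lambda T\exp(-\Omega(\sqrt{\ln T}))\big)$.

### 4.2 Noisy feedback setting

Let $\mathcal F_t$ be the history before the feedback of round $t$. We ask only that the feedback point in nearly the right direction on average, with an unknown and changing strength.

**Assumption 4.2.** *We have $\|u_i^t\|\le1$. There are a constant $\Gamma$ and $\mathcal F_t$-measurable numbers $\lambda_i^t\ge1/\Gamma$ such that, whenever $V_i(\pi^t)\ne0$,*
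$$\big\|\mathbb E[u_i^t\mid\mathcal F_t]-\lambda_i^tV_i(\pi^t)\big\|\le\lambda_i^t\,\Gamma/t.$$

**Theorem 4.3.** *Under Assumption 4.2, DAPA satisfies, for every $t\ge1$,*
$$\mathbb E[\mathrm{GAP}(\pi^t)]\le14\big(\Lambda+2\Gamma D\sqrt N\big)\,2^{-\sqrt{\log_2t}/54}.$$

For instance, the direction may be reversed with any history-dependent probability of at most $\frac12-c$, in which case $\Gamma=\zeta/(2c)$. The assumption also covers comparisons.

**Example 4.4 (One comparison per round).** Suppose $V$ is $L$-Lipschitz within distance $\delta_0$ of $\mathcal X$, and put $\delta=\delta_0/t$. Player $i$ draws $w$ uniformly from the unit sphere and learns which of $\pi_i^t\pm\delta w$ she prefers against $\pi^t_{-i}$. She sets $u_i^t=\pm w$ accordingly.

Her answer can differ from $\operatorname{sign}\langle V_i,w\rangle$ only if $|\langle V_i,w\rangle|\le L\delta/2$. This has probability at most $\sqrt{d_i}L\delta/(2\|V_i\|)$. Take $\lambda_i^t=\mathbb E|w_1|/\|V_i\|$ and use $\mathbb E|w_1|\ge1/(2\sqrt{d_i})$. Assumption 4.2 then holds with $\Gamma=2\max_i\max(\sqrt{d_i}\,\zeta,\,d_iL\delta_0)$.

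### 4.3 Proof sketch of Theorems 4.1 and 4.3

Appendix A contains the full proofs.

**(1) Weighting the monotonicity inequalities.** Within a phase, $x^j$ is a fractional integral of order $\beta$ of the steps $d^j=x^j-z^j$. We add the monotonicity inequalities of all pairs of iterates, weighted by a fractional Laplacian of the same order. Up to boundary terms, this gives $\sum_j\langle V(x^j),(K*d)^j\rangle\le0$. Here convolution with $K$ is the identity plus roughly $\beta$ times the Hilbert transform.

**(2) Removing the unknown lengths.** The Hilbert transform has norm $\mathcal O(q)$ on $\ell^q$. For $\beta=1/(8q)$, each player's $(K*d_i)^j$ is therefore close to $d_i^j$ in all but a $2^{-q}$ fraction of the steps. Every remaining term has the right sign, whatever the length of the gradient. Hence the gap on $\mathcal Y=\prod_i\mathcal Y_i$ is small on average.

**(3) Passing to the last iterate.** Solving the game on $\mathcal Y$ multiplies the gap on $\mathcal X$ by at most $1-s_k$. Every profile played in phase $k$ is within $s_kD$ of $\sigma^k$, so its gap is $\mathcal O(\Lambda/k)$. The first $k$ phases take $\exp(\mathcal O(\ln^2k))$ rounds.

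## 5 Lower bound

**Theorem 5.1.** *There is an absolute constant $C$ with the following property. Let $T\ge16$, let $N$ be sufficiently large in terms of $T$, and let $\mathcal X_i=[-1,1]$. Let each player use any deterministic uncoupled algorithm, which may depend on $i$, $N$, and $T$. Then there is a smooth monotone game with $L=1$ and $\zeta=4\sqrt N$ in which exact ordinal feedback leads to*
$$\mathrm{GAP}(\pi^T)\ge\Lambda\exp\big(-C\sqrt{\ln T\,\ln\ln T}\big).$$
*No $V_i(\pi^t)$ with $t\le T$ vanishes in this game. If all players use one algorithm that does not depend on $N$, then some $N\le2T^2$ suffices.*

Since $\pi_i^T$ is an arbitrary function of player $i$'s history, the theorem also covers averaged iterates and any other locally computed output.

The proof has two parts. Appendix B uses duality to attach an electrical network on the rounds $1,\dots,T$ to any algorithm. Appendix C constructs, on an arbitrary network, a martingale of gradient sequences that never changes a sign once it has been announced. No algorithm can correlate with this martingale. Nevertheless, its value at the last round stays substantial, losing only a factor $\mathrm{polylog}\,T$ for every $\sqrt{\ln T\ln\ln T}$ dyadic time scales.

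## 6 Related literature

With exact gradients, anchoring gives $\mathcal O(1/t)$ rates (Yoon & Ryu, 2021; Cai & Zheng, 2023). With unbiased noisy gradients, Abe et al. (2025), Zheng et al. (2026), and Kim & Alacaoglu (2026) prove polynomial last-iterate rates. Multi-loop methods return a point with residual $\varepsilon$ after $\tilde{\mathcal O}(\varepsilon^{-2})$ samples (Chen & Luo, 2024; Alacaoglu, 2026; Ji et al., 2026). All of these methods use the lengths of the gradients, and we do not improve their rates in their models. Theorem 5.1 shows that this information is essential for them.

Minimization from comparisons or gradient signs has polynomial rates (Jamieson et al., 2012; Bernstein et al., 2018; Saha et al., 2021). There, a common objective certifies progress. In games, Liu et al. (2026) study ranking feedback. The closest work is Barakat (2026), who studies player-wise normalized gradients and their estimation from a single comparison. Example 4.4 uses the standard estimator from this literature.

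Several of our tools are classical:

- The weights $c_l(\beta)$ are those of discrete fractional calculus (Lubich, 1986).
- Summing monotonicity inequalities against a kernel is the multiplier method of Zames & Falb (1968).
- The outer loop is a contracting-point step (Doikov & Nesterov, 2023). Its analysis is an implicit version of the decay of the gap under best-response dynamics (Hofbauer & Sandholm, 2009).
- Building a worst-case operator by duality and interpolation follows performance estimation (Drori & Teboulle, 2014; Ryu et al., 2020).

## 7 Conclusion

Ordinal feedback suffices for last-iterate convergence in all smooth monotone games. The optimal dimension-free rate of deterministic uncoupled learning is $\exp(-(\ln t)^{1/2+o(1)})$. The constants of DAPA are far from practical, and a factor $\sqrt{\ln\ln t}$ separates our two exponents. It remains open whether randomization, communication, or a number of rounds polynomial in $N$ permits a polynomial dependence on $1/\varepsilon$.

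## A Proofs for Theorems 4.1 and 4.3

### A.1 Proof of the theorems

Fix a phase and drop the index $k$. Define
$$\tilde V_i^j=\|V_i(z^j)\|\,\bar u_i^j,\qquad\bar e^{\,2}=\frac1n\sum_{j=1}^n\|\tilde V^j-V(z^j)\|^2.$$

**Lemma A.1.** *For every realization of the feedback,*
$$\frac1n\sum_{j=1}^n\max_{y\in\mathcal Y}\langle V(z^j),y-z^j\rangle\le8\Lambda\eta+3D\bar e.$$

Write $\sigma=\sigma^k$ and $\sigma'=\sigma^{k+1}$. Monotonicity and Lemma A.1 give $\langle V(y),y-\sigma'\rangle\le8\Lambda\eta+3D\bar e$ for all $y\in\mathcal Y$. We apply this at $\sigma'+\sqrt\eta\,(y-\sigma')$ and use smoothness:
$$\langle V(\sigma'),y-\sigma'\rangle\le9\Lambda\sqrt\eta+3D\bar e/\sqrt\eta=:\epsilon\qquad(y\in\mathcal Y).$$
For $x\in\mathcal X$, take $y=(1-s)\sigma+sx$. Then
$$s\langle V(\sigma'),x-\sigma'\rangle\le\epsilon+(1-s)\langle V(\sigma'),\sigma'-\sigma\rangle\le\epsilon+(1-s)\langle V(\sigma),\sigma'-\sigma\rangle.$$
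The last inner product is at most $s\,\mathrm{GAP}(\sigma)$, because $\sigma'\in\mathcal Y$. Hence
$$\mathrm{GAP}(\sigma')\le(1-s)\,\mathrm{GAP}(\sigma)+\epsilon/s.\tag{1}$$

With exact feedback, $\bar e=0$, and we set $\Lambda'=\Lambda$.

With noisy feedback, let $k\ge2$, so that every round of the phase has $t>n_{k-1}\ge1/\eta$. Consider a batch with $V_i=V_i(z^j)\ne0$, and let $\bar\lambda\ge1/\Gamma$ be the batch average of $\lambda_i^t$. The average feedback $w$ equals $\bar\lambda V_i$, plus a bias of norm at most $\bar\lambda\Gamma\eta$, plus a martingale average $\nu$ with $\mathbb E\|\nu\|^2\le2^{-q}=\eta^2$. Thus
$$\|\tilde V_i^j-V_i\|\le2\|w/\bar\lambda-V_i\|\le2\Gamma(\eta+\|\nu\|).$$
The error is zero when $V_i=0$. So $\mathbb E\bar e\le4\Gamma\sqrt N\eta$, and we set $\Lambda'=\Lambda+2\Gamma D\sqrt N$.

In both cases $\mathbb E\epsilon\le9\Lambda'\sqrt\eta\le9\Lambda'(k+1)^{-3}$. For $k\ge2$, (1) therefore gives
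$$\mathbb E\,\mathrm{GAP}(\sigma^{k+1})\le\frac{k-1}{k+1}\,\mathbb E\,\mathrm{GAP}(\sigma^k)+\frac{5\Lambda'}{(k+1)^2}.$$
The bound $\mathbb E\,\mathrm{GAP}(\sigma^k)\le5\Lambda'/k$ is trivial for $k\le2$ and follows for all $k$ by induction.

Let round $t$ lie in phase $k$. Since $\|\pi^t-\sigma^k\|\le s_kD$, we get $\mathbb E\,\mathrm{GAP}(\pi^t)\le7\Lambda'/k\le14\Lambda'/(k+1)$. Finally, $t\le kn_k2^{q_k}$ implies $\log_2t\le17q_k^2\le(54\log_2(k+1))^2$. ∎

### A.2 Proof of Lemma A.1

**Optimality conditions.** Put $d^j=x^j-z^j$. The point $x_i^j$ maximizes $\langle\tilde V_i^j,\cdot\rangle$ over the intersection of $\mathcal Y_i$ with a ball centered in $\mathcal Y_i$. Therefore $\tilde V_i^j=h_i^j+g_i^j$, where $h_i^j$ is normal to $\mathcal Y_i$ at $x_i^j$, the vector $g_i^j$ is a nonnegative multiple of $d_i^j$, and
$$\langle g_i^j,d_i^j\rangle=\eta D_i\|g_i^j\|.$$
Since $\langle h_i^j,g_i^j\rangle\ge0$, we have $\|g^j\|,\|h^j\|\le\zeta$. Moreover,
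$$\max_{y\in\mathcal Y}\langle V(z^j),y-z^j\rangle\le D\|\tilde V^j-V(z^j)\|+\zeta D\eta+\sum_iD_i\|g_i^j\|.\tag{2}$$
The vectors $a^j=V(x^j)-h^j$ satisfy
$$\langle a^j-a^l,x^j-x^l\rangle\le0,\qquad\|a^j\|\le2\zeta,\qquad\|a^j-g^j\|\le LD\eta+\|\tilde V^j-V(z^j)\|.$$

**The kernel.** Set $d^j=0$ outside $[n]$ and $x^j=\sigma$ for $j\le0$. Continue the recursion with $x^j=z^j$ for $j>n$. All $x^j$ lie in $\mathcal Y$, and
$$\sum_j(x^j-\sigma)w^j=(1-w)^{-\beta}\sum_jd^jw^j.$$
The sequence $x^j-\sigma$ is square-summable, because $\beta<1/2$.

Let $\mathcal L$ be the convolution operator with symbol
$$|1-e^{\mathrm i\theta}|^\beta=2^{\beta/2}\sum_{l\ge1}c_l(\beta/2)(1-\cos^l\theta).$$
This expansion shows that $(\mathcal Lx)^j=\sum_l\omega_{j-l}(x^j-x^l)$ for symmetric, nonnegative, summable weights $\omega$. Multiplying symbols gives $\mathcal Lx=K*d$, where $K$ has symbol $e^{\mathrm i\beta(\pi-\theta)/2}$ on $(0,2\pi)$. Thus convolution with $K$ is an isometry of $\ell^2$, and
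$$K_j=\frac{\sin(\pi\beta/2)}{\pi(j+\beta/2)}.$$

**Upper estimate.** In $\sum_{j\in[n]}\langle a^j,(\mathcal Lx)^j\rangle$, the pairs inside $[n]$ contribute a nonpositive amount. The total weight of the other pairs is $\langle\mathbf 1_{[n]},\mathcal L\mathbf 1_{[n]}\rangle$. By Parseval's identity and Hölder's inequality, this is at most $n^{1-\beta/2}2^{\beta/2}\le\frac32n\eta^2$. Replacing $a^j$ by $g^j$ and using the isometry, we get
$$\sum_{j=1}^n\langle g^j,(K*d)^j\rangle\le3\zeta Dn\eta^2+n(LD\eta+\bar e)D\eta.\tag{3}$$

**Lower estimate.** For $q\ge2$, convolution with $\mathbf 1[j\ne0]/(\pi j)$ has norm $\cot(\pi/2q)\le2q/\pi$ on $\ell^q$ (Bañuelos & Kwaśnicki, 2019). The same bound holds for Euclidean-valued sequences, by averaging over Gaussian projections.

The kernel $K-\mathbf 1[j=0]$ differs from $\sin(\pi\beta/2)$ times this kernel by at most $3\beta^2$ in $\ell^1$. Its norm on $\ell^q$ is therefore at most $\beta q+3\beta^2\le1/4$. With $\rho_i^j=\|(K*d_i)^j-d_i^j\|/(\eta D_i)$, it follows that
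$$\sum_j(\rho_i^j)^2\,\mathbf 1[\rho_i^j>\tfrac12]\le2^{q-2}\sum_j(\rho_i^j)^q\le2^{q-2}n4^{-q}=n\eta^2/4.$$
Also,
$$\langle g_i^j,(K*d_i)^j\rangle\ge\eta D_i\|g_i^j\|\big(\tfrac12-\rho_i^j\mathbf 1[\rho_i^j>\tfrac12]\big).$$
Summing and applying the Cauchy–Schwarz inequality gives
$$\sum_{j=1}^n\langle g^j,(K*d)^j\rangle\ge\frac\eta2\sum_{i,j}D_i\|g_i^j\|-\frac{\zeta Dn\eta^2}2.$$
Together with (3), this yields $\frac1n\sum_{i,j}D_i\|g_i^j\|\le7\zeta D\eta+2LD^2\eta+2D\bar e$. Averaging (2) completes the proof. ∎

## B Proof of Theorem 5.1

Call a map $x:\{\pm1\}^T\to\mathbb R^T$ *predictable* if $x_t(u)$ depends only on $u_1,\dots,u_{t-1}$. A player's algorithm is a predictable map into $[-1,1]^T$. The following result is proved in Appendix C.

**Proposition B.1.** *There is an absolute constant $C_1$ with the following property. Let $m\ge2$ and $\alpha=2^{-C_1\sqrt{m\ln m}}$. Let $M_{st}\ge0$ be the weights of a connected graph on $[T']$, where $T'\le2^m$. Fix a vertex $o$ and put*
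$$\mathcal E(f,g)=f(o)g(o)+\sum_{s<t}M_{st}\,(f(s)-f(t))(g(s)-g(t)).$$
*There is a finitely valued random pair $(u,f)\in\{\pm1\}^{T'}\times\mathbb R^{T'}$, with $u_tf(t)\ge0$ for all $t$, such that*
$$\mathbb E|f(o)|\ge\alpha,\qquad\mathbb E\,\mathcal E(f,f)\le1/\alpha,\qquad\mathbb E\,\mathcal E(f,x(u))=0\ \text{ for every predictable }x.$$

Take $m=\lceil\log_2T\rceil$. We first treat a single algorithm $x$.

**Merging repeated rounds.** Call a partition of $[T]$ *admissible* if $x(u)$ is constant on its cells whenever $u$ is. The partition into singletons is admissible. Fix an admissible partition with the fewest cells. Number the cells $1,\dots,T'$ in the order of their first elements, and let $o$ be the cell containing $T$. Then $x$ induces a predictable map on the cells.

For $f\in(\mathbb R\setminus\{0\})^{T'}$, write $x=x(\operatorname{sign}f)$ and define
$$\phi_0(f)=|f(o)|-f(o)x_o-f(o)^2,$$
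$$\phi_{st}(f)=-(f(s)-f(t))(x_s-x_t)-(f(s)-f(t))^2.$$

We claim that some finitely supported law of $f$ has $\mathbb E\phi_{st}>0$ for all $s<t$. Otherwise, separation gives a nonzero $M\ge0$ with $\sum M_{st}\phi_{st}(f)\le0$ for all $f$. Let $u$ be a sign vector that is constant on the components of the graph of $M$. The sum vanishes at $f=u$, so its gradient vanishes there too. This says that the graph Laplacian annihilates $x(u)$. Hence $x(u)$ is constant on the components, which contradicts the minimality of the partition.

**Duality.** Maximize $\mathbb E\phi_0$ over finitely supported laws, subject to $\mathbb E\phi_{st}\ge0$ for all $s<t$. The claim is Slater's condition. So for some $M\ge0$, the optimal value equals
$$\sup_f\big\{|f(o)|-\mathcal E(f,x(\operatorname{sign}f))-\mathcal E(f,f)\big\}.$$
Apply Proposition B.1 on the component of $o$, and put $u_t=1$ and $f(t)=0$ elsewhere. Evaluate the expression at $\frac{\alpha^2}2f+\tau u$, take expectations, and let $\tau\downarrow0$. This shows that the optimal value is at least $\alpha^3/4$.

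Mixing with a strictly feasible law gives a law $\mu$ with $\mathbb E\phi_0>\alpha^3/8$ and all $\mathbb E\phi_{st}>0$. By Carathéodory's theorem, we may assume that $\mu$ has at most $T^2$ atoms. Since $\mathbb E\phi_0\ge0$, we also have $\mathbb Ef(o)^2\le4$.

**A group of players.** For each atom $f$, viewed as a function on rounds, take $n_f=\lceil T^2\mu(f)\rceil$ players. The group has between $T^2$ and $2T^2$ members. For a player of type $f$, set
$$V_i^t=\frac{T^2\mu(f)}{n_f}\,f(t),\qquad\pi_i^t=x_t(\operatorname{sign}f).$$
The scaling factors are at most one. Summing over the group therefore gives $\|V^T\|^2\le4T^2$ and
$$\langle V^s-V^t,\pi^s-\pi^t\rangle+\|V^s-V^t\|^2\le0,\qquad\sum_i\big(|V_i^T|-V_i^T\pi_i^T\big)>\frac{T^2\alpha^3}8.\tag{4}$$
The first inequality is strict for rounds in different cells. Within a cell, $V^s=V^t$.

**Different algorithms.** It follows that (4) remains true when each member uses her own algorithm from a small neighborhood of $x$. The space of algorithms is compact, so finitely many such neighborhoods cover it, and their number depends only on $T$.

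For large $N$, we can thus place at least half of the players in groups. We give every other player $V_i^t=1$. The first inequality of (4) then holds for the full vectors, the sum in the second is at least $N\alpha^3/32$, and $\|V^T\|\le2\sqrt N$.

**The game.** By (4), the map $\pi^t\mapsto\pi^t+2V^t$ is well defined and nonexpansive. Kirszbraun's theorem extends it to a nonexpansive map $Q$ on $\mathbb R^N$. Put
$$V=\tfrac12(Q-\mathrm{id}),\qquad v_i(\pi)=\int_0^{\pi_i}V_i(r,\pi_{-i})\,dr.$$
This game is monotone with $L=1$, $D=2\sqrt N$, and $\zeta=4\sqrt N$, so $\Lambda=12N$. Since $V(\pi^t)=V^t$, induction on $t$ shows that the players do play $\pi^1,\dots,\pi^T$. Therefore $\mathrm{GAP}(\pi^T)\ge\Lambda\alpha^3/384$. For a common algorithm, a single group suffices. ∎

## C Proofs for Proposition B.1

Throughout this appendix, $\|\cdot\|$ is the norm of $\mathcal E$. We may assume that $m$ exceeds a large absolute constant.

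### C.1 Notation

**The walk.** Consider the random walk with edge weights $M$ that is killed through an extra edge of weight one at $o$. Write $\mathbf P_t$ and $\mathbf E_t$ for the walk started at $t$. Let $S$ be the smallest vertex it visits.

Let $H_b$ be the orthogonal complement of the functions that vanish on $[b]$, and let $P_b$ be the orthogonal projection onto $H_b$. Then $P_bv$ is the harmonic extension of $v|_{[b]}$. That is, $(P_bv)(t)$ is the expected value of $v$ at the first vertex of $[b]$ that the walk from $t$ visits, with value zero if the walk is killed first.

**Blocks.** A *block* is a dyadic interval $B=(a,b]\subseteq[2^m]$, of height $\log_2(b-a)$. Indices above $T'$ are ignored. Let $\tau_B$ be the first visited vertex in $[b]$, and let $H_B=\{v\in H_b:v=0\text{ on }[a]\}$. Every $v\in H_B$ satisfies $v(t)=\mathbf E_tv(\tau_B)$.

We identify $H_B$ with $\mathbb R^B$. Thus the operations $|\cdot|$, $\wedge$, $\vee$, and $(\cdot)^+$ on $H_B$ are performed on $B$ and then extended harmonically. An inequality between elements of $H_B$ that holds on $B$ holds everywhere.

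Define
$$\psi_B(t)=(P_b1-P_a1)(t)=\mathbf P_t(S\in B),\qquad e_B=\psi_B(o)=\|\psi_B\|^2.$$
For $v\in H_B$, we have $v(o)=\mathcal E(\psi_B,v)$. At each height, $\sum_Be_B=1$.

If $v,w\in H_B$ are nonnegative and $vw=0$ on $B$, then $\mathcal E(v,w)=\mathcal E(v\mathbf 1_B,w)\le0$. Hence, for all $v,w\in H_B$,
$$\big\||v|\big\|\le\|v\|,\quad\|v^+\|^2\le\mathcal E(v,v^+),\quad\|v\wedge w\|^2+\|v\vee w\|^2\le\|v\|^2+\|w\|^2.\tag{5}$$

**Tails.** Given $f\in H_a$, let $g_\pm\in H_B$ agree on $B$ with $P_a(f^\pm)$, and put $g=g_++g_-$. On $B$, we have $f=g_+-g_-$.

For nonnegative $w\in H_B$, we have $\mathcal E(g_\pm,w)=-\mathcal E(f^\pm\mathbf 1_{[a]},w)\ge0$. With the middle inequality of (5), this gives
$$\|(v-g')^+\|\le\|v\|\qquad\text{for }v\in H_B,\ g'\in\{g_+,g_-,g\}.\tag{6}$$
In particular, $\|g_\pm\wedge\psi_B\|=\|\psi_B-(\psi_B-g_\pm)^+\|\le2\sqrt{e_B}$.

### C.2 Proof of Proposition B.1

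Set
$$p=m^{-2},\quad A=m^{20},\quad\kappa=\frac1{4A},\quad\gamma=\frac{\kappa p}m,\quad\ell=\lceil\sqrt{m\ln m}\rceil.$$
An integer $R\le m$ is chosen below. Let $\xi$ equal $-1$ with probability $\frac12$, equal $2^i$ with probability $2^{-i}/(2R)$ for $1\le i\le R$, and equal $0$ otherwise. Then $\mathbb E\xi=0$, $\mathbb E|\xi|=1$, and $\mathbb E\xi^2\le2^R$. For $z\ge1$,
$$\mathbb P(\xi\ge z)\ge\frac{1/z-2^{-R}}{4R},\qquad\mathbb E[\xi;\,\xi>z]\le2Rz\,\mathbb P(\xi>z).\tag{7}$$

Start from $f=0$ and call the following procedure on $[2^m]$. To *announce* $t$ is to fix $u_t=\operatorname{sign}f(t)$, with $\operatorname{sign}0=1$. All coins are fresh, and each $\pm$ is a fair choice.

> **Grow$(B)$.** Compute $g_+,g_-,g$ from the current $f$.
>
> 1. With probability $p$, make $B$ a *window*. In that case, announce all of $B$, choose $\pm$, set $\delta_B=(g_\pm\wedge\psi_B-g_\mp)^+$, and add $\pm\xi\delta_B$ to $f$.
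> 2. If $B$ is not a window, do the following. At height zero, add $\pm\gamma\psi_B$ to $f$ and announce $B$. At greater heights, call Grow on the left child and then on the right child.
> 3. Let $\Delta\in H_B$ be the change of $f$ so far in this call. With probability $p$, add $\pm\chi_B$ to $f$, where $\chi_B\in H_B$ is given on $B$ by
> $$\chi_B=\big(|f|\wedge(\psi_B-g)^+\big)\vee(|\Delta|-g)^+.$$

Step 1 occasionally amplifies $f$ by a large factor. Step 3 favors one sign, which prevents cancellation at later vertices.

Let $s_B\in H_B$ equal $|f|\wedge\psi_B$ on $B$, evaluated just before step 3. Put $s_B=0$ if $B$ is never called, and $\delta_B=0$ if $B$ is not a window. Let $U_B$ be the sum of the absolute values of all updates made during Grow$(B)$, each taken in the space of its own block.

**Lemma C.1.** *The output satisfies $u_tf(t)\ge0$, $\mathbb E\|f\|^2\le2^R$, and $\mathbb E\,\mathcal E(f,x(u))=0$ for every predictable $x$. Given any history up to the call of $B$, we have $\mathbb EU_B\le\psi_B/4$.*

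To bound $\mathbb E|f(o)|$ from below, we run the walk independently of the procedure. For a called block $B$, say that $t\in B$ is

- *quiet* if $g(t)\le\kappa\psi_B(t)$;
- *mixed* if $(g_+\wedge g_-)(t)\ge\kappa\psi_B(t)/4$.

The *checkpoint* heights $0,\ell,2\ell,\dots,m$ divide the heights into $n=\lceil m/\ell\rceil$ stages. Within one stage, let $K=I_0\subset I_1\subset\dots\subset I_{\ell'}$ be the blocks that contain $S$. Write $t_i=\tau_{I_i}$ and
$$r_i=\psi_{\text{right child of }I_i}(t_i)\big/\psi_{I_i}(t_i).$$
Step $i$ is *left* or *right* according to which child of $I_i$ is $I_{i-1}$. It is *heavy* if it is left and $r_i\ge1/A$. Let $i^*\ge0$ be the largest index such that no step $i\le i^*$ is heavy. The stage is *regular* if
$$\psi_K(t_{i^*})\ge m^{-3}\psi_{I_{i^*}}(t_{i^*}).$$

For a block $B$ at a checkpoint height, let $\mathcal G_B$ be the event that all of the following hold:

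- $S\in B$ and Grow$(\{S\})$ is called;
- $\tau_I$ is not mixed for $I$, for every block $I$ with $S\in I\subseteq B$;
- every stage below $B$ is regular.

**Lemma C.2.** *For the walk started at $o$, the event $\mathcal G_{[2^m]}$ has probability at least $1/2$.*

**Lemma C.3.** *There is an absolute constant $C_0$ with the following property. Let $B$ be at the $j$-th checkpoint, $0\le j\le n$, and start the walk at $t\in B$. Given any history up to the call of $B$,*
$$\mathbb P(\mathcal G_B)\le m^{C_0(j+1)}\big(\mathbb Es_B(t)+2^{\ell-R}\psi_B(t)\big).$$

Choose $R=\ell+2+\lceil C_0(n+1)\log_2m\rceil$. This is $\mathcal O(\sqrt{m\ln m})$, and hence at most $m$. Lemmas C.2 and C.3 give $\mathbb Es_{[2^m]}(o)\ge m^{-C_0(n+1)}/4$. The last update has mean zero, so $\mathbb E|f(o)|$ is at least as large. Together with Lemma C.1, this proves the proposition. ∎

### C.3 Proof of Lemma C.1

**Signs.** An update in $H_B$ does not change $f$ before $B$. On $B$, step 1 preserves signs because $\delta_B\le f^\pm$ and $\xi\ge-1$. Step 3 preserves them because $f=g_+-g_-+\Delta$ implies $\chi_B\le|f|$.

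**Orthogonality.** Each update is a fresh mean-zero scalar times an already determined $v\in H_b$. It is made after $u_1,\dots,u_{b-1}$ have been announced. The number $\mathcal E(v,x(u))$ depends only on $x_1,\dots,x_b$, which are known at that time. Hence $\mathbb E\,\mathcal E(f,x(u))=0$.

**Energy.** The updates are martingale differences, so their expected energies add. By (5) and (6), $\|\delta_B\|^2\le4e_B$.

Wherever $(\psi_B-g)^+>0$, we have $f=g_+\wedge\psi_B-g_-\wedge\psi_B+\Delta$. So (5) and (6) also give
$$\|\chi_B\|^2\le(4\sqrt{e_B}+\|\Delta\|)^2+e_B+\|\Delta\|^2\le33e_B+3\|\Delta\|^2.$$
A call at height $h$ therefore adds expected energy at most $w_he_B$, where
$$w_{-1}=\gamma^2,\qquad w_h=(1+3p)(w_{h-1}+4p2^R)+33p.$$
Since $p=m^{-2}$, we get $w_m\le2^R$.

**Variation.** We have $\delta_B\le\psi_B$ and $\chi_B\le\psi_B+|\Delta|$. Hence $\mathbb EU_B\le w'_h\psi_B$, where $w'_{-1}=\gamma$ and $w'_h=(1+p)(w'_{h-1}+p)+p$. This gives $w'_h=\mathcal O(1/m)\le1/4$. ∎

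### C.4 Proof of Lemma C.2

We show that each way of failing has probability $\mathcal O(1/m)$. First, some block containing $S$ is a window with probability at most $(m+1)p$.

**Mixed vertices.** Track the nonnegative quantity $(P_a|f|)(o)$, where $a$ is the number of announced vertices. It starts at zero and changes as follows.

- The sign-preserving updates in steps 1 and 3 do not change its mean.
- Step 2 at height zero raises it by at most $\gamma e_B$.
- Announcing a window lowers it by $2(g_+\wedge g_-)(o)$.

Hence the expected sum of $(g_+\wedge g_-)(o)$ over windows is at most $\gamma/2$. Over all called blocks, it is therefore at most $\gamma/(2p)$.

For a called block $I$, the Markov property gives
$$\mathbf P_o(S\in I,\ \tau_I\text{ mixed})=\mathbf E_o[\psi_I(\tau_I);\ \tau_I\text{ mixed}]\le\tfrac4\kappa(g_+\wedge g_-)(o).$$
The total probability is at most $2\gamma/(\kappa p)=2/m$.

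**Regularity.** Given $I_i$ and the walk up to its entrance into $I_i$, step $i$ is right with probability $r_i$. We exclude three events.

(a) *Some right step has $r_i<1/A$.* This has probability at most $m/A$.

(b) *Some product $Z_1\cdots Z_i$ within a stage exceeds $m^2$*, where $Z_i=1$ if $r_i<1/A$ and $Z_i=\mathbf 1[\text{right}]/r_i$ otherwise. Conditioning from larger blocks to smaller ones shows that each product has mean one. The event therefore has probability at most $1/m$.

(c) *Some left step with $r_i<1/A$ has $|y_K(t_{i-1})-y_K(t_i)|>m^{-4}$*, where $y_K=\psi_K/\psi_{I_{i-1}}$.

To bound (c), fix a block $I$ with left child $J$ and right child $W$. Let $K$ range over the blocks in $J$ at the bottom of the stage. Put $y=(\psi_K/\psi_J)_K$, and define on all vertices
$$\Phi=\sum_K\psi_K^2/\psi_J,$$
with $\Phi=0$ where $\psi_J=0$. As a function of the vector $(\psi_K)_K$, this has gradient $2y-|y|_2^2\mathbf 1$. Its increment along any edge is thus at most twice the Euclidean increment of $(\psi_K)_K$ plus the absolute increment of $\psi_J$. Hence $\|\Phi\|\le3\sqrt{e_J}$.

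Let $-d$ be the projection of $\Phi$ onto $H_W$, so that $\|d\|^2\le9e_I$. For $t\in W$, the identities $\psi_K(t)=\mathbf E_t\psi_K(\tau_J)$ give
$$d(t)=\mathbf E_t\Phi(\tau_J)-\Phi(t)=\mathbf E_t\big[\psi_J(\tau_J)\,|y(\tau_J)-y(t)|_2^2\big].$$
If $\tau_I\in J$, then $\tau_J=\tau_I$ and (c) cannot occur at $I$. By Markov's inequality, (c) therefore occurs at $I$ with probability at most
$$m^8\,\mathbf E_o\big[d(\tau_I);\ \psi_W(\tau_I)<\psi_I(\tau_I)/A\big].\tag{8}$$
Let $v=(d-m^{10}\psi_W)^+\in H_W$. By (5), $m^{10}v(o)\le\mathcal E(d,v)-\|v\|^2\le\|d\|^2/4$. So the expectation in (8) is at most $v(o)+m^{10}e_I/A\le4m^{-10}e_I$. Summing over $I$ bounds the probability of (c) by $4/m$.

Now suppose that none of (a), (b), and (c) occurs. Put $\rho_i=\psi_K(t_i)/\psi_{I_i}(t_i)$, so that $\rho_0=1$, and consider the steps $i\le i^*$.

- A right step has $t_i=t_{i-1}$, so $\rho_i=r_i\rho_{i-1}$. The product of these factors $r_i$ is at least $m^{-2}$.
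- A left step has $\rho_i=(1-r_i)y_K(t_i)\ge\rho_{i-1}-2m^{-4}$.

Thus $\rho_{i^*}\ge m^{-2}-2m^{-3}\ge m^{-3}$, and the stage is regular. ∎

### C.5 Proof of Lemma C.3

We use the following lemma, which says that later updates cannot erase a value of $f$.

**Lemma C.4.** *Let $t\in B$ and $h=\psi_B(t)$. Consider a stopping time between steps of the procedure, during Grow$(B)$ and before its own step 3. Let $Y$ be the value of $f(t)$ at that time. Given the history up to that time:*

1. *if $|Y|\ge2h$, then $s_B(t)=h$ with probability at least $1/2$;*
2. *in all cases, $\mathbb Es_B(t)\ge(|Y|\wedge h)/(30R)$.*

We argue by induction on $j$. For $j=0$, we have $\mathbb P(\mathcal G_B)\le\psi_B(t)$, while step 2 gives $\mathbb Es_B(t)\ge\gamma\psi_B(t)/4$.

For $j\ge1$, write $\theta=2^{\ell-R}$ and $G=m^{C_0j}$. Below, $K$ ranges over the blocks in $B$ at checkpoint $j-1$. The blocks $I,J,W$ range over the fewer than $2^{\ell+1}$ blocks in $B$ at or above that height. Let $\bar s_I\in H_I$ equal $s_I$ on the quiet vertices of $I$ and zero on the others. We first prove three estimates.

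**From $K$ to a larger block.** For $K\subseteq J$ and $r\in J$, given the history up to the call of $J$,
$$\mathbb E\bar s_K(r)\le\frac{120R}p\,\mathbb Es_J(r).\tag{9}$$
This is trivial for $K=J$. Otherwise, note that $\chi_K\ge\bar s_K/2$ and $\bar s_K\le\psi_J$. With conditional probability at least $p/2$, step 3 of Grow$(K)$ makes $|f(r)|\ge\bar s_K(r)/2$. Lemma C.4(2) then gives (9).

**From a left child to its sibling.** Let $I$ have left child $J$ and right child $W$. Let $r\in W$ be quiet for $I$, with $\psi_W(r)\ge\psi_I(r)/A$. Given the history up to the call of $I$,
$$\mathbb E\bar s_J(r)\le\frac{8A}{p^2}\,\mathbb E\delta_W(r).\tag{10}$$

To see this, write $I=(a,b]$ and let $f_0$ be the function at the call of $I$. If step 3 of Grow$(J)$ adds $+\chi_J$, then afterwards $f\ge-2P_a|f_0|$ on $[a]\cup J$. The negative tail of $W$ then satisfies
$$g_-(r)\le2(P_a|f_0|)(r)\le2\kappa\psi_I(r)\le\psi_W(r)/2.$$
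If step 3 adds $-\chi_J$, the same bound holds for $g_+(r)$. In either case, one choice of sign in step 1 of Grow$(W)$ gives $\delta_W(r)\ge|f(r)|\wedge(\psi_W(r)/2)$.

Moreover, one of the two updates $\pm\chi_J$ gives $|f(r)|\ge\chi_J(r)\ge\bar s_J(r)/2$. Since $\bar s_J(r)\le A\psi_W(r)$, we obtain $\delta_W(r)\ge\bar s_J(r)/(2A)$ with conditional probability at least $p^2/4$. This proves (10).

**From windows to $B$.** We claim that
$$\sum_W\mathbb E\delta_W(t)\le64R\,\mathbb Es_B(t)+8\theta\psi_B(t).\tag{11}$$
Assume $h=\psi_B(t)>0$, since otherwise both sides vanish. Let $Z$ count the windows $W$ in this stage with $\xi\delta_W(t)\ge4h$. By (7),
$$\mathbb EZ\ge\frac1{16R}\Big(\frac1h\sum_W\mathbb E\delta_W(t)-8\theta\Big).$$
After the first such window, the expected number of further ones is at most one, by the variation bound of Lemma C.1. Hence $\mathbb P(Z\ge1)\ge\mathbb EZ/2$. If $Z\ge1$, then $|f(t)|\ge2h$ at some time. Lemma C.4(1) gives $\mathbb Es_B(t)\ge h\,\mathbb EZ/4$, and (11) follows.

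**Splitting $\mathcal G_B$.** Suppose first that $\tau_I$ is not quiet for some block $I\ni S$ of this stage. On $\mathcal G_B$, it is not mixed either. So one choice of sign in step 1 would give $\delta_I(\tau_I)\ge\kappa\psi_I(\tau_I)/2$. This part of $\mathcal G_B$ therefore has probability at most
$$\frac4{p\kappa}\sum_I\mathbb E\delta_I(t).\tag{12}$$

Suppose now that all these entrances are quiet. Fix $J$ and $r\in J$. At most $m^3$ blocks $K\subseteq J$ satisfy $\psi_K(r)\ge m^{-3}\psi_J(r)$. For the walk from $r$, consider the event that, for one of these blocks, $\tau_K$ is quiet and $\mathcal G_K$ holds. Apply the induction hypothesis at $\tau_K$ and then (9). Given the history up to the call of $J$, the event has probability at most
$$G\Big(\frac{120Rm^3}p\,\mathbb Es_J(r)+\theta\psi_J(r)\Big).\tag{13}$$
By regularity, this event occurs with $J=I_{i^*}$ and $r=\tau_J$. There are two cases.

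- If $J=B$, we use (13) at $r=t$.
- Otherwise, the next step is heavy. So $J$ is the left child of a block $I$ whose entrance $\tau_I$ satisfies the hypotheses of (10). Average (13) over the quiet values of $\tau_J$ for the walk started at $\tau_I$. This replaces $s_J(r)$ by $\bar s_J(\tau_I)$. Now apply (10), average over $\tau_I$, and sum over $J$.

The two cases contribute at most
$$G\Big(\frac{120Rm^3}p\Big[\mathbb Es_B(t)+\frac{8A}{p^2}\sum_W\mathbb E\delta_W(t)\Big]+(\ell+1)\theta\psi_B(t)\Big).$$
Add (12) and apply (11). Since $R,\ell\le m$, and $A,1/p,1/\kappa$ are bounded by fixed powers of $m$, the total is at most $Gm^{C_0}\big(\mathbb Es_B(t)+\theta\psi_B(t)\big)$ for an absolute constant $C_0$. ∎

### C.6 Proof of Lemma C.4

We may assume $h>0$.

(1) Until $s_B$ is evaluated, the procedure runs step 3 of at most $m+1$ open calls, together with complete calls on disjoint blocks in $B$. The former make an update with probability at most $(m+1)p\le1/4$. By Lemma C.1 and Markov's inequality, the latter move $f(t)$ by more than $h$ with probability at most $1/4$.

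(2) By (1), we may assume $|Y|<2h$. Stop the martingale $f(t)$ when it first leaves $(-2h,2h)$, or when $s_B$ is evaluated. Let $\mathcal X_{\mathrm{out}}$ be the event that it leaves. By (1), $h\,\mathbb P(\mathcal X_{\mathrm{out}})\le2\,\mathbb Es_B(t)$.

Delete every jump from steps 2 and 3 whose size exceeds $4h$, keeping the stopping time unchanged. These jumps are symmetric, so the resulting process $\tilde Y$ is still a martingale. Any jump larger than $4h$ causes an exit, so $\tilde Y$ agrees with $f(t)$ until the exit.

Since $\delta_W(t)\le h$, the second part of (7) bounds the expected total size of the step 1 jumps larger than $4h$ by $8Rh\,\mathbb P(\mathcal X_{\mathrm{out}})$. Without an exit, the final value satisfies $|\tilde Y|\le2s_B(t)$. Therefore
$$|Y|\le\mathbb E|\tilde Y_{\mathrm{final}}|\le2\,\mathbb Es_B(t)+(6+8R)h\,\mathbb P(\mathcal X_{\mathrm{out}})\le30R\,\mathbb Es_B(t).\qquad∎$$
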